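\documentclass[preprint,amsmath,amssymb]{revtex4}
\newcommand{\Mp}{M_{\rm pl}}

\begin{document}

\title{Small-field inflation on the brane at arbitrary tension: Bounds on the
five-dimensional Planck mass, the Swampland Criteria and non-thermal leptogenesis}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study single-field inflation in the Randall-Sundrum II model without fixing the
potential $V$, the number of $e$-folds, or the ratio of $V$ to the brane tension
$\lambda$. For all potentials with $V'V'''\le\kappa V''^2$, where $0\le\kappa<2$, we
derive an inequality that relates the spectral index $n_s$, the tensor-to-scalar ratio,
the tension and reheating. Slow roll is assumed only at horizon crossing. The class
$\kappa=0$ contains Natural, quadratic Hilltop and Higgs-like inflation, and the class
$\kappa=1$ also contains Exponential SUSY inflation. These four models were previously
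found viable for a five-dimensional Planck mass between $10^5$ and $10^{12}$~TeV. With
current CMB limits, and for reheating no stiffer than radiation, we find that (i) every
potential with $\kappa=0$ requires $V<\lambda$ and $M_5>1.3\times10^{14}$~TeV,
(ii) all of them then violate the distance and the refined de Sitter conjectures, and
(iii) in the high-energy regime $n_s<0.958$, $0.967$ and $0.970$ for $\kappa=0$, $2/3$
and $1$, respectively. We also exhibit an exponential plateau that meets the CMB limits
and both conjectures and in which, contrary to an earlier claim, non-thermal
leptogenesis works.
\end{abstract}

\maketitle

\section{Introduction}

An early period of accelerated expansion \cite{inflation} accounts for the flatness and
homogeneity of the Universe, and it supplies the perturbations observed in the Cosmic
Microwave Background (CMB). Models are tested mainly through the scalar spectral index
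$n_s$ and the tensor-to-scalar ratio $r$. At the pivot scale $0.05\,{\rm Mpc}^{-1}$,
PLANCK, SPT, ACT and BICEP/Keck together give $n_s=0.9682\pm0.0032$ and $r<0.034$
(95\% C.L.). Adding DESI gives $n_s=0.9728\pm0.0029$ and $r<0.035$ \cite{Balkenhol}.
Taking the $2\sigma$ lower limits on $n_s$, we shall work with the two regions
\begin{eqnarray}
\textrm{CMB:}&\quad& n_s\ge0.9618,\quad r\le0.034,\label{cmb}\\
\textrm{CMB+DESI:}&\quad& n_s\ge0.9670,\quad r\le0.035.\label{desi}
\end{eqnarray}
Throughout we also take $n_s\le0.986$, which is more than $4\sigma$ above both central
values, and a scalar amplitude $P_S=2.1\times10^{-9}$.

On the theoretical side, it has been conjectured that an effective theory admits a
completion in quantum gravity only if it meets the Swampland Criteria. In terms of the
reduced Planck mass $\Mp$ they read as follows.
\begin{itemize}
\item The distance conjecture \cite{distance}:
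\begin{equation}
\Delta\phi/\Mp\lesssim1.\label{sw1}
\end{equation}
\item The de Sitter conjecture \cite{dS}, to which the refined version \cite{refined}
adds the second alternative:
\begin{equation}
\Mp|V'|/V\gtrsim1\qquad\textrm{or}\qquad\Mp^2V''/V\lesssim-1.\label{sw2}
\end{equation}
\end{itemize}
These conditions are hard to reconcile with slow roll in General Relativity (GR). They
can be met in the Randall-Sundrum II (RS-II) brane model \cite{RS}, where the Hubble
friction is enhanced at energy densities above the brane tension \cite{Brahma,Lin}.

With this motivation, Osses, Videla and Panotopoulos \cite{OVP} analyzed Natural,
quadratic Hilltop, Higgs-like and Exponential SUSY inflation, given respectively by
\begin{equation}
\frac{V}{\Lambda^4}=1-\cos\frac{\phi}{f},\qquad 1-\frac{\phi^2}{\mu^2},\qquad
\left(1-\frac{\phi^2}{\mu^2}\right)^2,\qquad 1-e^{-\phi/f}.\label{four}
\end{equation}
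Using the high-energy limit and the PLANCK 2018 data, they found all four to be viable,
with sub-Planckian field excursions, for
\begin{equation}
10^5\,{\rm TeV}\lesssim M_5\lesssim10^{12}\,{\rm TeV}.\label{window}
\end{equation}
The lower end comes from tests of Newton's law and the upper end from the assumed
high-energy limit. They also concluded that non-thermal leptogenesis fails in these
models.

Related analyses likewise treat one family of potentials at a time. Bounds on $M_5$ for
individual potentials were obtained from PLANCK 2015 data in
Refs.~\cite{Okada,Gangopadhyay}, and the Swampland Criteria were examined in
Ref.~\cite{Mohammadi}. The most recent studies, which include ACT data, deal with
monomials \cite{Gashti,Bernal} and with an $\alpha$-attractor \cite{Bernal}. Within GR,
the duration of inflation has been used to bound $r$ for hilltop and plateau potentials
\cite{Boubekeur,Barenboim}. Closest in spirit to our argument is Ref.~\cite{Easther},
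where the Hubble slow-roll hierarchy truncated at two terms was excluded because it
gives too many $e$-folds.

The goal of the present work is to obtain bounds that hold at any brane tension and for
all potentials obeying
\begin{equation}
V'V'''\le\kappa\,V''^2,\qquad 0\le\kappa<2.\label{class}
\end{equation}
Each value of $\kappa$ defines an infinite-dimensional class, and the classes grow with
$\kappa$. No expansion of the potential is truncated, and the number of $e$-folds is
not an input. For the first three potentials in Eq.~(\ref{four}), and for every other
one with $\kappa=0$, the lower limit on $M_5$ rises by nine orders of magnitude, which
closes the window (\ref{window}).

The plan is the following. Section~\ref{basics} collects the equations of the brane
model, and Section~\ref{general} derives the general inequality. We apply it to
$\kappa=0$ in Section~\ref{zero} and to $\kappa=2/3$ and $1$ in Section~\ref{one}.
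Section~\ref{lepto} deals with leptogenesis, and Section~\ref{concl} contains our
conclusions. We set $c=\hbar=1$ and $\Mp=2.435\times10^{18}$~GeV. All numbers follow
from the closed expressions given in the text.

\section{Basics of Braneworld inflation}\label{basics}

\subsection{Braneworld cosmology}

Without a cosmological constant or dark radiation, a flat brane carrying a canonical
scalar field obeys \cite{Binetruy,Maartens}
\begin{equation}
H^2=\frac{\rho}{3\Mp^2}\left(1+\frac{\rho}{2\lambda}\right),\qquad
\ddot\phi+3H\dot\phi+V'=0,\qquad \rho=\frac{\dot\phi^2}{2}+V.\label{eom}
\end{equation}
We normalize $M_5$ as in Ref.~\cite{OVP}, so that the tension is
\begin{equation}
\lambda=\frac{3M_5^6}{32\pi^2\Mp^2}.\label{tension}
\end{equation}

\subsection{Inflationary dynamics}

Equations (\ref{eom}) imply the exact relations
\begin{equation}
\epsilon_H\equiv-\frac{\dot H}{H^2}=\frac{d\ln H}{d\ln\rho}\,\frac{3\dot\phi^2}{\rho},
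\qquad \frac12\le\frac{d\ln H}{d\ln\rho}\le1,\label{epsH}
\end{equation}
and inflation ends when $\epsilon_H$ first reaches unity. Let $H_V\le H$ be the Hubble
rate computed with $V$ in place of $\rho$. A subscript $k$ denotes the moment at which
the pivot scale crosses the Hubble radius. We describe that moment by
\begin{equation}
\theta\equiv\frac{V_k}{2\lambda+V_k},\qquad
\sigma\equiv\left.\frac{V'^2}{3H_V^2V}\right|_k .
\end{equation}
GR corresponds to $\theta\to0$ and the high-energy limit to $\theta\to1$. The brane
slow-roll parameters \cite{Maartens} are $\epsilon=(1+\theta)\sigma/2$ and
$\eta=V''/3H_V^2$, while the quantities in Eq.~(\ref{sw2}) are
\begin{equation}
\left.\frac{\Mp^2V'^2}{V^2}\right|_k=\frac{\sigma}{1-\theta},\qquad
\left.\frac{\Mp^2V''}{V}\right|_k=\frac{\eta}{1-\theta}.\label{slopes}
\end{equation}

\subsection{Perturbations}

We assume that the field is on the slow-roll attractor at horizon crossing, and there we
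identify $H_k$ with $H_V$. At leading order the spectra are \cite{Maartens,Langlois}
\begin{equation}
P_S=\frac{H_k^4}{4\pi^2\dot\phi_k^2}=\frac{3H_k^4}{4\pi^2\sigma V_k},\qquad
P_T=\frac{2H_k^2}{\pi^2\Mp^2}
\left[\sqrt{1+x^2}-x^2\sinh^{-1}\frac1x\right]^{-1},\label{spectra}
\end{equation}
with $x^2=6\Mp^2H_k^2/\lambda$, and $n_s=1-6\epsilon+2\eta$. In our variables
$x=2\sqrt\theta/(1-\theta)$, so that $\sqrt{1+x^2}=(1+\theta)/(1-\theta)$ and
$\sinh^{-1}(1/x)=-\frac12\ln\theta$. Therefore
\begin{equation}
\delta\equiv1-n_s=3(1+\theta)\sigma-2\eta,\qquad
\sigma=\frac r8\,h(\theta),\qquad
h(\theta)\equiv\frac{1-\theta^2+2\theta\ln\theta}{(1-\theta)^3}.\label{obs}
\end{equation}
It is useful to write
\begin{equation}
h(\theta)=\frac{2}{1+\theta}\,S\!\left(\frac{1-\theta}{1+\theta}\right),\qquad
S(z)\equiv\frac{z-(1-z^2)\tanh^{-1}z}{2z^3}
=\sum_{n\ge0}\frac{z^{2n}}{(2n+1)(2n+3)}.\label{S}
\end{equation}
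The series shows that $S$ is convex and increases from $1/3$ to $1/2$ on $[0,1]$. Hence
$h$ decreases from $1$ to $1/3$, and $(1+\theta)h\le1$.

In particular $6\epsilon\le3r/8<0.014\le\delta$, so that $\eta<0$. Since
$\ddot\phi/(H\dot\phi)=\epsilon-\eta$ on the attractor, the field is speeding up at
horizon crossing. By Eq.~(\ref{eom}) this means
\begin{equation}
|\dot\phi_k|\le|V'_k|/3H_k.\label{initial}
\end{equation}

Finally, Eq.~(\ref{spectra}) gives $V_k=12\pi^2P_S\,\sigma(1-\theta)^2\Mp^4$. Combining
it with $V_k=2\lambda\theta/(1-\theta)$ and Eq.~(\ref{tension}), we obtain
\begin{equation}
\frac{M_5^6}{\Mp^6}=64\pi^4P_S\,\frac{\sigma(1-\theta)^3}{\theta},\qquad
\frac{V_k^3}{M_5^{12}}=\frac{27P_S\,\sigma\theta^2}{64\pi^2}.\label{M5}
\end{equation}

\subsection{Reheating}

Let $N_k$ be the number of $e$-folds from horizon crossing to the end of inflation.
Reheating lasts $N_{re}$ $e$-folds, and its mean equation-of-state parameter $w_{re}$ is
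defined by $\rho_{end}=\rho_{re}e^{3(1+w_{re})N_{re}}$, where
$\rho_{re}=\pi^2g_{re}T_{re}^4/30$. Entropy is conserved afterwards, so
$a_{re}T_{re}=(43/11g_{re})^{1/3}a_0T_0$. Together with $k=a_kH_k$, these relations give
the usual matching condition \cite{LiddleLeach}
\begin{equation}
e^{N_k}\rho_{end}^{1/4}=H_k\,\frac{a_0T_0}{k}\left(\frac{43}{11g_{re}}\right)^{1/3}
\left(\frac{\pi^2g_{re}}{30}\right)^{1/4}e^{R},\qquad
R\equiv\frac{3w_{re}-1}{4}N_{re}.
\end{equation}
As noted in Ref.~\cite{LiddleSmith}, only $\rho(a)$ enters here, so the form of the
Friedmann equation after inflation is irrelevant. We now insert $\ln(a_0T_0/k)=61.861$
and, from Eq.~(\ref{spectra}), $H_k^4/V_k=4\pi^2P_S\sigma/3$. The result is
\begin{equation}
N_k+\frac14\ln\frac{\rho_{end}}{V_k}
=57.687-\frac1{12}\ln g_{re}+\frac14\ln\sigma+R.\label{match}
\end{equation}

During inflation Eq.~(\ref{epsH}) gives $3\dot\phi^2/\rho\le2$, so $\rho a^4$ grows.
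Nucleosynthesis requires $g_{re}\ge10$. Thus, if the Universe is still inflating $N_1$
$e$-folds after horizon crossing, with potential energy $V_1\le\rho_1$, then
\begin{equation}
N_1+\frac14\ln\frac{V_1}{V_k}<57.5+\frac14\ln\sigma+R.\label{upper}
\end{equation}
Note that $R\le0$ whenever $w_{re}\le1/3$.

\section{General potentials on the brane}\label{general}

We consider a single field whose own evolution brings inflation to an end. Between
horizon crossing and that end, we take $V$ to be positive and three times continuously
differentiable, with $V'\ne0$, and to satisfy Eq.~(\ref{class}). Nothing is assumed
about the potential elsewhere. We choose the sign of $\phi$ so that $V'<0$ and
$\dot\phi_k>0$. Then $\dot\phi$ stays positive, because $\ddot\phi=|V'|>0$ wherever
$\dot\phi=0$.

The idea is that Eq.~(\ref{class}) limits how quickly the potential can steepen. It
therefore imposes a minimum duration of inflation, which has to fit within
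Eq.~(\ref{upper}).

\subsection{Dynamics of inflation}

We first bound the slope. Regard $W\equiv V'^2$ as a function of $V$, so that
$dW/dV=2V''$ and $d^2W/dV^2=2V'''/V'$. With $q\equiv1-\kappa/2$ one finds
\begin{equation}
\frac{d^2W^q}{dV^2}=2qW^{q-2}\left(V'V'''-\kappa V''^2\right)\le0.
\end{equation}
Thus $W^q$ is concave and lies below its tangent at $V_k$. Introduce
$u\equiv1-V/V_k$. At $u=0$, Eq.~(\ref{obs}) gives
\begin{equation}
\frac{d\ln W}{du}=-\frac{2\eta}{\sigma}=\frac{\delta}{\sigma}-3(1+\theta)\equiv b_k>0.
\end{equation}
Consequently, for any $b\ge b_k$,
\begin{eqnarray}
V'^2\le3H_k^2V_k\,D(u),&\qquad&D(u)\equiv\sigma(1+qbu)^{1/q},\label{D}\\
H_V^2=H_k^2\,E(u),&\qquad&E(u)\equiv(1-u)(1-\theta u),\label{E}
\end{eqnarray}
where the second line is just the Friedmann equation.

Next we bound the velocity. Define $U\equiv\sqrt{V_kD/3E}$, which increases along the
trajectory and satisfies $|V'|\le3H_VU$. Whenever $\dot\phi>U$, the exact field equation
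gives
\begin{equation}
\ddot\phi=|V'|-3H\dot\phi<|V'|-3H_VU\le0 .
\end{equation}
So $\dot\phi-U$ decreases whenever it is positive. By Eq.~(\ref{initial}) it is not
positive at horizon crossing, and therefore
\begin{equation}
\dot\phi\le U\label{velocity}
\end{equation}
until the end of inflation.

This also locates the end of inflation. From Eqs.~(\ref{epsH}) and (\ref{velocity}),
\begin{equation}
\epsilon_H\le\frac{3U^2}{V}=\frac{D(u)}{(1-u)E(u)}.\label{endbound}
\end{equation}
The right-hand side increases from $\sigma<1$ to infinity, and so equals unity at a
single point $u_1\in(0,1)$. Inflation cannot end before $u_1$ is reached. The number of
$e$-folds needed to get there satisfies
\begin{equation}
N_1=\int_0^{u_1}\frac{HV_k\,du}{\dot\phi\,|V'|}
\ge\int_0^{u_1}\frac{V_k\,du}{3U^2}=\int_0^{u_1}\frac ED\,du.\label{lower}
\end{equation}

\subsection{Reheating}

It remains to eliminate $u_1$ between Eqs.~(\ref{lower}) and (\ref{upper}). By its
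definition, $D(u_1)=(1-u_1)^2(1-\theta u_1)$. For $u\ge u_1$ we have $D\ge D(u_1)$ and
$E\le(1-u)(1-\theta u_1)$, whence
\begin{equation}
\int_{u_1}^1\frac ED\,du\le\frac12 .
\end{equation}
Moreover $\sigma\le D(u_1)\le(1-u_1)^2$, so that
$\frac14\ln(V_1/V_k)\ge\frac18\ln\sigma$. We arrive at our main inequality,
\begin{equation}
\boxed{\;{\cal N}_\kappa(\sigma,b,\theta)\equiv\frac1\sigma\int_0^1
\frac{(1-u)(1-\theta u)}{(1+qbu)^{1/q}}\,du\;<\;58+\frac18\ln\sigma+R\;}
\label{main}
\end{equation}
It holds for every potential of the class (\ref{class}), every brane tension and every
$b\ge b_k$. By Eq.~(\ref{obs}), both $\sigma$ and $b_k$ are fixed by $n_s$, $r$ and
$\theta$.

\section{Natural, Hilltop and Higgs-like inflation on the brane}\label{zero}

\subsection{Dynamics of inflation}

The condition $V'V'''\le0$ says that $V''$ does not decrease as the field rolls down. For
the first three potentials in Eq.~(\ref{four}), $V'V'''/\Lambda^8$ equals
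\begin{equation}
-\frac{\sin^2(\phi/f)}{f^4},\qquad0,\qquad
-\frac{96\phi^2}{\mu^6}\left(1-\frac{\phi^2}{\mu^2}\right),
\end{equation}
so all three have $\kappa=0$ (the last on its small-field branch $|\phi|<\mu$). The same
is true of any hilltop $V_0-m^2\phi^2/2+\sum_{n\ge3}c_n\phi^n$ with $c_n\ge0$ and
$\phi>0$.

For $q=1$ the integral in Eq.~(\ref{main}) is
\begin{equation}
{\cal N}_0=\frac1\sigma\left[\frac{(1+b)(b+\theta)}{b^3}\ln(1+b)
-\frac{2+\theta}{2b}-\frac{\theta}{b^2}\right].\label{N0}
\end{equation}
We now show that a single evaluation of this expression tests a whole box
\begin{equation}
\theta_1\le\theta\le\theta_2,\qquad\sigma\le\bar\sigma,\qquad\delta\le\bar\delta.
\label{box}
\end{equation}
Put $A=3(1+\theta_1)\le6$ and choose $b=\bar\delta/\sigma-A$, which is at least $b_k$.
Replacing $\theta$ by $\theta_2$ in $E$ can only lower ${\cal N}_0$. With this choice
$D=\sigma(1-Au)+\bar\delta u$, and since $E$ is decreasing,
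\begin{equation}
-\sigma^2\frac{d{\cal N}_0}{d\sigma}=\int_0^1\frac{E(u)(1-Au)}{(1+bu)^2}\,du
\ge E(1/A)\int_0^1\frac{1-Au}{(1+bu)^2}\,du=E(1/A)\,\frac{1-AI(b)}{1+b}.
\end{equation}
Here $I(b)=\int_0^1(1-u)\,du/(1+bu)$ is decreasing, with $I(10)=0.1638<1/6$. So, if
$\bar b\equiv\bar\delta/\bar\sigma-A\ge10$, the left-hand side of Eq.~(\ref{main}) is
smallest at $\sigma=\bar\sigma$, where the right-hand side is largest. The box
(\ref{box}) is therefore excluded if
\begin{equation}
{\cal N}_0(\bar\sigma,\bar b,\theta_2)\ge58+\tfrac18\ln\bar\sigma+R.\label{test}
\end{equation}
The boxes that we need are listed in Table~\ref{boxes}.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|c|}\hline
Row & $\bar\delta$ & $[\theta_1,\theta_2]$ & $h(\theta_1)$ & $10^3\,\bar\sigma$ &
$\bar b$ & ${\cal N}_0$ & $58+\frac18\ln\bar\sigma$\\\hline
a & 0.0382 & $[1/3,\,2/5]$  & 0.52812 & 2.245 & 13.016 & 58.17 & 57.24\\
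b & 0.0382 & $[2/5,\,1/2]$  & 0.49522 & 2.105 & 13.947 & 58.47 & 57.23\\
c & 0.0382 & $[1/2,\,7/10]$ & 0.45482 & 1.934 & 15.252 & 58.02 & 57.22\\
d & 0.0382 & $[7/10,\,1]$   & 0.39463 & 1.678 & 17.665 & 57.71 & 57.20\\
e & 0.0382 & $[0,\,1/3]$    & --      & 2.100 & 15.190 & 57.81 & 57.23\\\hline
f & 0.0420 & $[0.99,\,1]$   & 0.33501 & 1.466 & 22.679 & 57.32 & 57.18\\\hline
g & 0.0330 & $[0,\,1]$      & --      & 1.000 & 30.000 & 71.11 & 57.14\\
h & 0.0330 & $[0.99,\,1]$   & 0.33501 & 1.466 & 16.540 & 68.50 & 57.18\\\hline
\end{tabular}
\caption{The two sides of Eq.~(\ref{test}) at $R=0$. Where $h(\theta_1)$ is shown,
$\bar\sigma$ is $r\,h(\theta_1)/8$ rounded up, with $r=0.034$ in rows a--d and $r=0.035$
in rows f and h. Since $h$ decreases, those rows cover every allowed value of $r$.}
\label{boxes}
\end{table}

\subsection{Cosmological perturbations}

Let us take $w_{re}\le1/3$, so that $R\le0$, and impose the CMB limits (\ref{cmb}).
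Rows a--d exclude all $\theta\ge1/3$, that is, all $V_k\ge\lambda$. Row e then requires
$\sigma>2.1\times10^{-3}$. Since $(1-\theta)^3/\theta>8/9$ for $\theta<1/3$,
Eq.~(\ref{M5}) gives $(M_5/\Mp)^6>2.44\times10^{-8}$. Also $r\ge8\sigma$. We conclude
that every potential with $V'V'''\le0$ must have
\begin{equation}
\boxed{\;V_k<\lambda,\qquad M_5>1.3\times10^{14}\,{\rm TeV},\qquad r>0.016.\;}
\label{result}
\end{equation}
This lower limit on $M_5$ is a hundred times larger than the upper end of
Eq.~(\ref{window}). The conditions (\ref{result}) are necessary, and a particular
potential may still fail. The inequality does not exclude the class in GR, where for
instance $r=0.030$ and $n_s=0.966$ give ${\cal N}_0=56.2$.

We turn to the Swampland Criteria. We have $\theta<1/3$, $\sigma\le r/8\le0.00425$ and
$\eta\ge-\delta/2\ge-0.0191$, so Eq.~(\ref{slopes}) gives
\begin{equation}
\Mp|V'_k|/V_k<0.08,\qquad\Mp^2V''_k/V_k>-0.03.
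\end{equation}
Both alternatives in Eq.~(\ref{sw2}) fail. For the field excursion we choose
$b=0.0382/\sigma-3$. Then $D$ is linear, with $D(0)\le0.00425$ and
$D(2/3)<0.0255<1/27$, so $u_1>2/3$ by Eq.~(\ref{endbound}). Using Eq.~(\ref{D}),
\begin{equation}
\frac{\Delta\phi}{\Mp}\ge\sqrt{1-\theta}\int_0^{2/3}\frac{du}{\sqrt D}
=\frac{\frac43\sqrt{1-\theta}}{\sqrt{D(0)}+\sqrt{D(2/3)}}>4.8,
\end{equation}
and the distance conjecture fails as well.

Row f measures how far the high-energy regime is from the data. For $V_k\ge200\lambda$,
which implies $\theta>0.99$, and $r\le0.035$, it gives
\begin{equation}
n_s<0.958\qquad(\kappa=0).\label{ns0}
\end{equation}
This is $3.2\sigma$ below the CMB value and $5.1\sigma$ below the CMB+DESI value.

\subsection{Reheating}

The Natural and Higgs-like potentials have quadratic minima, about which coherent
oscillations give $w\simeq0$ \cite{Turner}, so $w_{re}\le1/3$ is the expected range.
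However, Ref.~\cite{OVP} allowed values up to $w_{re}=1$, and we now cover these too.

Suppose that $M_5\le10^{12}$~TeV, $w_{re}\le1$ and $T_{re}\ge1$~GeV. Since
$\sigma\le0.035/8$ and $\rho_{end}\le\rho_k\le V_k(1+\sigma/6)$, the second relation in
Eq.~(\ref{M5}) gives $\rho_{end}^{1/4}<0.093\,M_5$. Also $\rho_{re}^{1/4}>1.34$~GeV.
Hence
\begin{equation}
R=\frac{3w_{re}-1}{12(1+w_{re})}\ln\frac{\rho_{end}}{\rho_{re}}
\le\frac1{12}\ln\frac{\rho_{end}}{\rho_{re}}<10.63 .
\end{equation}
Rows g and h satisfy Eq.~(\ref{test}) even for this value of $R$. Now impose the CMB+DESI
limits (\ref{desi}). Row g requires $\sigma>10^{-3}$. The first relation in
Eq.~(\ref{M5}) gives $\sigma(1-\theta)^3<3.7\times10^{-16}$, and so $\theta>0.99$, which
row h excludes.

With DESI included, the window (\ref{window}) is thus closed to the whole class for all
$w_{re}\le1$ and $T_{re}\ge1$~GeV. With CMB data alone, Eq.~(\ref{main}) does not rule
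out a long stiff phase.

\section{Exponential SUSY inflation and related models on the brane}\label{one}

\subsection{Dynamics of inflation}

For $\kappa=1$, Eq.~(\ref{class}) says that $\ln|V'|$ is concave in $\phi$. Exponential
SUSY inflation saturates this condition. The class also contains the Starobinsky-type
potentials $(1-e^{-\phi/f})^2$ and the T-models $\tanh^2(\phi/f)$, whose slopes are
products of log-concave factors. It contains the hilltops $1-(\phi/\mu)^p$ with $p\ge2$
as well. These have $\kappa=(p-2)/(p-1)$, so the quartic hilltop has $\kappa=2/3$.

The de Sitter conjecture selects the high-energy regime, whatever the potential. Indeed,
if $\Mp|V'_k|/V_k\ge1$, then Eq.~(\ref{slopes}) gives $1-\theta\le\sigma\le r/8$. For
$r\le0.035$ this implies $\theta>0.99$, and hence
\begin{equation}
\sigma\le\tfrac18(0.035)\,h(0.99)<1.466\times10^{-3}.\label{sigmaHE}
\end{equation}
Using $1-\theta\le\sigma$ once more, together with Eq.~(\ref{M5}), we get
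\begin{equation}
V_k>1300\,\lambda,\qquad M_5<4.9\times10^{12}\,{\rm TeV}.
\end{equation}

In the rest of this section we assume only $V_k\ge200\lambda$, $r\le0.035$ and
$w_{re}\le1/3$. Then Eq.~(\ref{sigmaHE}) still holds, and the right-hand side of
Eq.~(\ref{main}) is less than $57.19$.

\subsection{Cosmological perturbations}

Suppose that $\delta\le\bar\delta$, and choose $b=\bar\delta/\sigma-5.97\ge b_k$. We use
$E\ge(1-u)^2$, and $b+5.97\ge0.998\,(b+6)$ for $b\ge14$, to write
\begin{equation}
{\cal N}_\kappa\ge\frac{0.998\,C_\kappa(b)}{\bar\delta},\qquad
C_\kappa(b)\equiv(b+6)\int_0^1\frac{(1-u)^2\,du}{(1+qbu)^{1/q}}.
\end{equation}

For $\kappa=1$ the integral equals $y\,h(y)$, with $y=2/(b+2)$ and $h$ the function
defined in Eq.~(\ref{obs}). By Eq.~(\ref{S}),
\begin{equation}
C_1=2(3-z)S(z),\qquad z=\frac{b}{b+4}.
\end{equation}
Take $\bar\delta=0.030$, so that $b>14.49$ and $0.78<z<1$. Being convex, $S$ lies above
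its tangent at $z=0.8$, where $S=0.39502$ and $S'=0.23526$. The product of this tangent
with $2(3-z)$ is concave, and it equals $1.733$ at $z=0.78$ and $1.768$ at $z=1$. Hence
$C_1>1.73$ and ${\cal N}_1>57.5$, in contradiction with Eq.~(\ref{main}).

For $\kappa=2/3$ the integral gives
\begin{equation}
C_{2/3}=\frac{(s^2+3)(3s+1)}{(s+1)^3},\qquad s=\sqrt{1+2b/3},
\end{equation}
whose derivative has the sign of $s-2$. Take $\bar\delta=0.033$, so that $b>16.54$ and
$s>3.46$. Then $C_{2/3}>1.92$ and ${\cal N}_{2/3}>58$, which is again a contradiction.
We have shown that
\begin{equation}
\boxed{\;n_s<0.967\quad(\kappa=2/3),\qquad n_s<0.970\quad(\kappa=1).\;}\label{ns1}
\end{equation}
The first bound places the high-energy quartic hilltop, and its whole class, outside the
CMB+DESI region.

\subsection{Reheating}

The second bound is almost attained. The Exponential SUSY potential saturates
Eq.~(\ref{D}) with $b=b_k$. Take $\theta\to1$, $b_k=18$ and $\sigma=1.295\times10^{-3}$,
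for which $n_s=0.969$ and $r=0.031$. In the slow-roll approximation inflation ends at
$u_1=0.618$, and the last integral in Eq.~(\ref{lower}) gives $N_k=55.8$. With
$\rho_{end}=6V_{end}/5$ \cite{OVP} and $g_{re}=106.75$, this is the value that
Eq.~(\ref{match}) requires for instantaneous reheating. At this order, the bound for
$\kappa=1$ cannot be lowered by more than about $10^{-3}$.

\section{Baryogenesis via leptogenesis}\label{lepto}

Of the four potentials (\ref{four}), only the exponential plateau remains in the
high-energy regime, and we now ask whether it can produce the baryon asymmetry. In
non-thermal leptogenesis \cite{Asaka} an inflaton of mass $M_I$ decays into pairs of
right-handed neutrinos of mass $M_1$, with $T_{re}\ll M_1<M_I/2$. For the Standard Model
particle content the baryon yield is
\begin{equation}
|Y_B|=\frac{28}{79}\cdot\frac32\,\frac{T_{re}}{M_I}\,|\epsilon_1|,\qquad
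|\epsilon_1|\le\frac{3M_1m_3}{16\pi v^2},\label{YB}
\end{equation}
where $v=174$~GeV and $m_3=0.05$~eV. The limit on the CP asymmetry $\epsilon_1$ holds for
hierarchical heavy neutrinos, and it can be reached when the lightest active neutrino is
massless \cite{DI,BDP}.

Two arguments against this mechanism were given in Ref.~\cite{OVP}. The first is that
$M_I<T_{re}$. This is true for fast reheating, but $T_{re}$ is set by the inflaton decay
rate and can be much lower. The second is that the required $\epsilon_1$ lies far below
the value $10^{-5}$ of certain unified models. This restricts those models, but a small
$\epsilon_1$ is allowed by Eq.~(\ref{YB}). Indeed, leptogenesis from inflaton decay on
the brane was realized in Ref.~\cite{Bento} with a quadratic sneutrino potential, which
the bound on $r$ has since excluded. What has to be checked is that a low $T_{re}$, which
shortens $N_k$, is compatible with present data. We do so with an example, using the same
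slow-roll and sudden-decay approximations as Ref.~\cite{OVP}.

The exponential potential has no minimum, so we complete it to the mutated hilltop form
\cite{Pal}
\begin{equation}
V=\Lambda^4\left(1-\frac1X\right),\qquad X\equiv\cosh\frac{\phi}{f}.
\end{equation}
This potential belongs to the class $\kappa=1$. On the plateau it reduces to Exponential
SUSY inflation after a shift of $\phi$, and its mass $M_I=\Lambda^2/f$ is the one
estimated in Ref.~\cite{OVP}. In the high-energy limit, with
$\alpha\equiv2\lambda\Mp^2/(f^2\Lambda^4)$,
\begin{equation}
\epsilon=\frac{\alpha(X+1)}{X(X-1)^2},\qquad
\eta=-\frac{\alpha(X^2-2)}{X(X-1)^2},\qquad
N_k=\frac1\alpha\Big[X-2\ln(1+X)\Big]_{X_{end}}^{X_k}.
\end{equation}
We choose $\alpha=0.2$ and $X_k=15.8$. Then $X_{end}=1.572$, $N_k=52.37$ and
$\sigma=9.71\times10^{-4}$, and
\begin{equation}
n_s=0.9656,\qquad r=0.023 .
\end{equation}
The tilt is $0.8\sigma$ below the CMB value, although it is $2.5\sigma$ below the
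CMB+DESI value. Equation~(\ref{M5}) and the definition of $\alpha$ fix
\begin{equation}
\Lambda=0.0829\,M_5,\qquad f=44.8\,M_5,\qquad M_I=1.54\times10^{-4}M_5 .
\end{equation}
The field excursion is $\Delta\phi=109\,M_5$. The ratio $\Mp|V'|/V$ grows along the
trajectory from $1.5\times10^{-3}\Mp/M_5$. Both conjectures therefore hold for
$M_5\le3.6\times10^{12}$~TeV.

For $w_{re}=0$, $g_{re}=106.75$ and $\rho_{end}=6V_{end}/5=0.466\,V_k$,
Eq.~(\ref{match}) becomes $N_k=55.75-N_{re}/4$. Our choice of $X_k$ thus corresponds to
\begin{equation}
N_{re}=13.5,\qquad T_{re}=1.1\times10^{-6}M_5\simeq M_I/140 .
\end{equation}
We take $M_1=M_I/3\simeq47\,T_{re}$, so that the decay channel is open and inverse decays
at reheating are suppressed by $e^{-47}$. The neutrinos also decay promptly, since their
width $\tilde m_1M_1^2/8\pi v^2$ is $2\times10^4$ times the Hubble rate at reheating for
an effective neutrino mass $\tilde m_1=10^{-2}$~eV.

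The observed value $Y_B=8.7\times10^{-11}$ then requires
$|\epsilon_1|=2.3\times10^{-8}$, whereas Eq.~(\ref{YB}) allows values up to
$5.0\times10^{-18}\,M_5/{\rm TeV}$. The CMB limits, the Swampland Criteria
(\ref{sw1}) and (\ref{sw2}) and non-thermal leptogenesis are therefore realized together
for
\begin{equation}
5\times10^9\,{\rm TeV}\lesssim M_5\lesssim3.6\times10^{12}\,{\rm TeV}.\label{leptowindow}
\end{equation}
Over this interval $T_{re}$ runs from $5\times10^6$ to $4\times10^9$~GeV. In a
supersymmetric completion the gravitino bound on $T_{re}$ would have to be imposed in
addition.

\section{Conclusions}\label{concl}

We have derived an inequality, Eq.~(\ref{main}), that constrains single-field inflation
on the RS-II brane for all potentials with $V'V'''\le\kappa V''^2$ and for any brane
tension. For $w_{re}\le1/3$, current CMB limits force every potential with $\kappa=0$ to
have $V_k<\lambda$ and $M_5>1.3\times10^{14}$~TeV, and to violate the distance and
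refined de Sitter conjectures. This includes Natural, quadratic Hilltop and Higgs-like
inflation. With DESI data, the previously allowed window for $M_5$ is closed to this
class even for stiff reheating, provided that $T_{re}\ge1$~GeV.

In the high-energy regime the spectral index obeys the upper bounds (\ref{ns0}) and
(\ref{ns1}). Establishing $n_s>0.970$ would thus exclude that regime for every potential
with a log-concave slope, unless reheating is stiffer than radiation. For now the
exponential plateau survives, and it admits non-thermal leptogenesis in the range
(\ref{leptowindow}).

The background evolution after horizon crossing was bounded exactly, but $n_s$ and $r$
refer to the leading-order spectra (\ref{spectra}). Higher orders and the coupling to
bulk metric perturbations \cite{Koyama} were not included. For smooth potentials they are
expected to shift $n_s$ by about $(1-n_s)^2\sim10^{-3}$ or less. The regions (\ref{cmb})
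and (\ref{desi}) are built from published one-dimensional limits, and we have not
performed a joint likelihood analysis. Models in which a second field ends inflation lie
outside our assumptions.

\end{document}
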